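# Zeroness of Polynomial Grammars Is Ackermann-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** For polynomial automata, which read words, zeroness is decided by a backward search along a chain of ideals and is Ackermann-complete. Polynomial grammars are their counterpart on trees, and there backward search brings in new variables at every branching rule. The known decision procedure interleaves two semi-algorithms and gives no complexity bound. The same is true of its main application, the equivalence of deterministic top-down tree-to-string transducers. We show that branching does not raise the complexity class: zeroness of polynomial grammars is Ackermann-complete, and transducer equivalence has an Ackermannian upper bound.

The proof resembles the key-ancestor technique of Balasubramanian, Greati and Ramanayake for hypersequent calculi. We also classify transducer equivalence when outputs are read in a finitely generated linear group. It is elementary if the group is virtually nilpotent, and Ackermann-complete otherwise. In particular, our bound is optimal for outputs in a free group of rank at least two.

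## 1 Introduction

A polynomial grammar is a context-free grammar that generates vectors of numbers and uses polynomial maps in place of concatenation. Its *zeroness problem* asks whether a given polynomial vanishes on everything that a nonterminal generates. This problem is the core of the "Hilbert method" for comparing transducers [5]. Seidl, Maneth and Kemper [18] used it to prove that equivalence of deterministic top-down tree-to-string transducers is decidable, which had been open since 1980 [7]. They also treated outputs in a free group. The method was later applied to transformations of unordered trees [4] and of graphs [6].

The complexity is well understood when each rule has at most one nonterminal on its right. Such grammars are the polynomial automata of Benedikt, Duff, Sharad and Worrell [3]. One substitutes the rules into the given polynomial again and again, and collects the results in an ideal. The ideals form an ascending chain, which stops by Hilbert's basis theorem. The number of variables stays fixed and degrees grow at a known rate, so the chain has at most Ackermannian length [8, 12]. A matching lower bound is proved in [3].

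Branching rules obstruct this argument. Substituting a binary rule turns a polynomial in one block of variables into a polynomial in two blocks, and further steps produce unboundedly many. A monomial is then a *multiset* of exponent vectors, one for each open leaf of a partial derivation. Comparing such monomials calls for Dickson's ordering lifted to multisets, whose controlled bad sequences have hyper-Ackermannian length [13]. The procedure of [18] avoids backward search: it enumerates counterexamples and inductive invariants in parallel, until one of them is found. This proves decidability without bounding the running time, and we are not aware of any upper bound for general polynomial grammars or general tree-to-string transducers.

In this work we show that zeroness of polynomial grammars is Ackermann-complete. The argument has a parallel in proof theory, whose terminology we borrow. Balasubramanian, Greati and Ramanayake [1] faced a similar lift, from sequents to sets of sequents, and showed how to do without it. They let components persist, record the order in which they are created, and link each new component to one earlier component, its *key ancestor*. Chains of key ancestors are controlled bad sequences in the unlifted ordering.

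Here the components are the generated vectors, which carry no well-quasi-order of their own. We therefore attach to a component a polynomial that separates it from all earlier stages. In a suitably chosen counterexample, one argument of the last rule serves as key ancestor and the others can be frozen to constants. This yields a separating polynomial for the previous stage, again in a single block of variables. Chains of these polynomials give controlled bad sequences of ordinary monomials. The resulting bound on the height of a counterexample is independent of the field, the coefficients and the arities.

An Ackermannian bound for tree-to-string transducers follows, even with regular look-ahead. For outputs in a finitely generated linear group we determine exactly when this bound is optimal. The free group case contrasts with transducers that do not copy their input, for which equivalence is in polynomial time [11]. For outputs in a free *monoid* we prove only the upper bound, and the exact complexity remains open.

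Several other ingredients have precedents. Stage-by-stage stabilisation in a vector space of fixed dimension is the classical argument for weighted tree automata [17]. Passing from ideals to leading monomials is standard [12], and encoding transducers by polynomials follows [18]. Our lower bound uses reset counters, as in [3], with commutators in the role of products, a device familiar from Barrington's theorem [2].

## 2 Preliminaries

### 2.1 Polynomial grammars and transducers

Let $K$ be a field, and write $K[z]$ for $K[z_1,\dots,z_d]$.

**Definition 2.1 (Polynomial grammar).** A *polynomial grammar* of dimension $d$ over $K$ consists of finitely many nonterminals and finitely many rules
$$X\to p(X_1,\dots,X_r),$$
where $r\ge 0$, the $X,X_1,\dots,X_r$ are nonterminals, and $p:(K^d)^r\to K^d$ is a polynomial map. Its *degree* is the least $c\geq 1$ that bounds the total degree of every coordinate of every such $p$. Its *stages* are $S_0(X)=\varnothing$ and
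$$S_{h+1}(X)=\{\,p(v_1,\dots,v_r)\mid X\to p(X_1,\dots,X_r)\text{ is a rule and each } v_j\in S_h(X_j)\,\}.$$
The set *generated* by $X$ is $S(X)=\bigcup_h S_h(X)$.

Thus $S_h(X)$ holds the values of derivations of height at most $h$, and $S_h(X)\subseteq S_{h+1}(X)$. Nonterminals of different dimensions can be accommodated by padding with zeros. The *zeroness problem* asks, given a grammar over $\mathbb Q$, a nonterminal $X$ and $f\in\mathbb Q[z]$, whether $f$ vanishes on $S(X)$.

**Example 2.2.** Take the rules $X\to(0,1)$ and $X\to p(X,X)$, where $p(u,v)=(u_1+v_1+1,\;u_2+v_2)$. They count the inner nodes and the leaves of a binary tree. The polynomial $z_2-z_1-1$ vanishes on $S(X)$.

Next, let $M$ be a monoid with a finite generating set $\Gamma$. When $M$ is a group, we take $\Gamma$ closed under inverses.

**Definition 2.3 (Transducer).** A *deterministic top-down tree transducer over $M$*, or simply a *transducer*, consists of:

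- a ranked input alphabet;
- a complete deterministic bottom-up tree automaton, the *look-ahead*;
- a finite set of states, one of them initial;
- at most one rule $q(\sigma,\pi_1,\dots,\pi_r)\to w$ for each state $q$, symbol $\sigma$ of rank $r$, and look-ahead states $\pi_1,\dots,\pi_r$.

The right-hand side $w$ is a word whose letters are elements of $\Gamma$ and *calls* $q'(x_j)$, with $q'$ a state and $1\le j\le r$.

Let $t=\sigma(t_1,\dots,t_r)$, where the look-ahead evaluates $t_j$ to $\pi_j$. The output $[q](t)\in M$ is obtained from the matching right-hand side by replacing each call $q'(x_j)$ with $[q'](t_j)$ and multiplying. It is undefined if there is no matching rule or some call is undefined. Two transducers over the same input alphabet are *equivalent* if their initial states compute the same partial function.

Tree-to-string transducers are the transducers over free monoids. A one-node tree has height $1$. A group is *linear* if it embeds in $\mathrm{GL}_m(K)$ for some $m$ and some field $K$.

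### 2.2 Well-quasi-orders

Order $\mathbb N^d$ coordinatewise. A sequence $w_0,w_1,\dots$ is *bad* if there are no $i<j$ with $w_i\le w_j$. For $x\ge2$, it is *$x$-controlled* if every entry of $w_i$ is at most $x^{2^i}$. The control function is thus squaring. Let $L(d,x)$ be the greatest length of an $x$-controlled bad sequence in $\mathbb N^d$. It exists by the lemmas of Dickson and Kőnig, and exhaustive search computes it in time elementary in $d+x+L(d,x)$.

Put $F_1(x)=2x$, $F_{i+1}(x)=F_i^{\,x}(x)$ and $F_\omega(x)=F_x(x)$. A function is *Ackermannian* if it is bounded by $F_\omega\circ p$ for some primitive recursive $p$. The class $\mathsf{ACK}$ consists of the problems decidable in Ackermannian time, and hardness refers to primitive recursive reductions. A primitive recursive function of an Ackermannian function is again Ackermannian [14].

**Theorem 2.4 (Length theorem [8, 14]).** *The function $L(d,x)$ is Ackermannian in $d+x$. For each fixed $d$, it is bounded by a primitive recursive function of $x$.*

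A *reset machine* has finitely many control states, finitely many counters over $\mathbb N$, and transitions $(s,\mathit{op},s')$, where $\mathit{op}$ is one of $\mathrm{inc}_i$, $\mathrm{dec}_i$ and $\mathrm{reset}_i$. The operation $\mathrm{dec}_i$ is enabled only when counter $i$ is positive. A *run* starts in a designated state $s_0$ with all counters zero.

**Theorem 2.5 (Schnoebelen [15]).** *It is $\mathsf{ACK}$-hard to decide whether a given reset machine has a run that ends in a given control state.*

## 3 Ackermannian upper bounds for polynomial grammars

Throughout this section, fix a grammar over an arbitrary field $K$, with $n$ nonterminals, dimension $d$ and degree $c$.

### 3.1 Stages and key ancestors

Let $I_h(X)\subseteq K[z]$ be the ideal of polynomials that vanish on $S_h(X)$. Vectors persist from each stage to the next, so
$$K[z]=I_0(X)\supseteq I_1(X)\supseteq I_2(X)\supseteq\cdots .$$
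This chain descends, and it need not stabilise. We will read finite parts of it backwards.

**Definition 3.1.** For $h\geq1$, the pair $(X,f)$ is *refuted at stage $h$* if $f\in I_{h-1}(X)\setminus I_h(X)$.

If $f$ does not vanish on $S(X)$, then $(X,f)$ is refuted at exactly one stage. The next lemma passes from that stage to the previous one without adding variables.

**Lemma 3.2 (Key ancestor).** *Let $h\ge1$, and let $(X,f)$ be refuted at stage $h+1$. Then there are a rule $X\to p(X_1,\dots,X_r)$, vectors $v_i\in S_h(X_i)$ and an index $j$ such that $(X_j,g)$ is refuted at stage $h$, where*
$$g(z)=f\bigl(p(v_1,\dots,v_{j-1},\,z,\,v_{j+1},\dots,v_r)\bigr).$$
*In particular, $\deg g\le c\cdot\deg f$.*

*Proof.* Since $f\notin I_{h+1}(X)$, there are a rule $X\to p(X_1,\dots,X_r)$ and a tuple
$$(v_1,\dots,v_r)\in S_h(X_1)\times\dots\times S_h(X_r)\qquad\text{with}\qquad f(p(v_1,\dots,v_r))\ne0. \tag{1}$$
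Call position $i$ of a tuple *recent* if $v_i\notin S_{h-1}(X_i)$. Keeping the rule fixed, choose a tuple that satisfies (1) and has as few recent positions as possible.

Suppose that no position is recent. Then $p(v_1,\dots,v_r)\in S_h(X)$. As $f\in I_h(X)$, this contradicts (1). So there is a recent position $j$, and we use it to define $g$.

By (1) we have $g(v_j)\neq0$, so $g\notin I_h(X_j)$. Now let $u\in S_{h-1}(X_j)$. Replacing $v_j$ by $u$ gives a tuple that still lies in $S_h(X_1)\times\dots\times S_h(X_r)$ and has fewer recent positions. By minimality, $g(u)=0$. Hence $g\in I_{h-1}(X_j)$. ∎

We call $(X_j,g)$ a *key ancestor* of $(X,f)$. The frozen vectors $v_i$ may be enormous. They affect only the coefficients of $g$, and nothing below depends on coefficients.

Applying the lemma $h-1$ times gives the following.

**Corollary 3.3.** *If $(X,f)$ is refuted at stage $h$, then there is a sequence*
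$$(X,f)=(Y_0,f_0),\ (Y_1,f_1),\ \dots,\ (Y_{h-1},f_{h-1})$$
*in which each pair after the first is a key ancestor of the one before it. The pair $(Y_i,f_i)$ is refuted at stage $h-i$, and $\deg f_i\le c^i\deg f$.*

### 3.2 From key ancestors to bad sequences

Order the monomials of $K[z]$ first by total degree and then lexicographically. This is a well-order that is compatible with multiplication. The *leading monomial* of a non-zero polynomial is the largest monomial that occurs in it.

**Lemma 3.4.** *Suppose that $(Y_i,f_i)$ is refuted at stage $h-i$, for $0\le i<h$. Then there are monomials $\mu_0,\dots,\mu_{h-1}$ such that:*

1. *$\deg\mu_i\le\deg f_i$ for every $i$;*
2. *there are no $i<j$ with $Y_i=Y_j$ and $\mu_i$ dividing $\mu_j$.*

*Proof.* The set
$$D_i=I_{h-i-1}(Y_i)\setminus I_{h-i}(Y_i)$$
contains $f_i$ and does not contain $0$. Choose $g_i\in D_i$ whose leading monomial $\mu_i$ is least. Then $\mu_i$ is at most the leading monomial of $f_i$, which gives item 1.

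For item 2, suppose that $i<j$, that $Y_i=Y_j=Y$, and that $\mu_j=\nu\mu_i$ for a monomial $\nu$. Since $h-j\le h-i-1$, we have
$$g_i\in I_{h-i-1}(Y)\subseteq I_{h-j}(Y)\subseteq I_{h-j-1}(Y).$$
Choose $\alpha\in K$ so that the leading terms cancel in $g=g_j-\alpha\nu g_i$. The polynomial $\alpha\nu g_i$ lies in both $I_{h-j}(Y)$ and $I_{h-j-1}(Y)$, while $g_j$ lies only in the second. Hence $g\in D_j$. In particular $g\ne0$, and its leading monomial is smaller than $\mu_j$. This contradicts the choice of $g_j$. ∎

**Theorem 3.5 (Height bound).** *Let $f\in K[z]$ have degree at most $D$, and put*
$$x=\max\{2,n,c,D\},\qquad H=L(d+2,x).$$
*If $f$ vanishes on $S_H(X)$, then it vanishes on $S(X)$.*

*Proof.* Suppose that $f$ does not vanish on $S(X)$, and let $h$ be the stage at which $(X,f)$ is refuted. It suffices to show that $h\le H$.

Take the sequence $(Y_i,f_i)$ from Corollary 3.3 and the monomials $\mu_i$ from Lemma 3.4. Identify the nonterminals with $1,\dots,n$, let $e_i\in\mathbb N^d$ be the exponent vector of $\mu_i$, and set
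$$w_i=(Y_i,\ n-Y_i,\ e_i)\in\mathbb N^{d+2}\qquad(0\le i<h).$$
If $w_i\le w_j$, then $Y_i=Y_j$ and $\mu_i$ divides $\mu_j$. So the sequence is bad, by Lemma 3.4(2). Every entry of $w_i$ is at most
$$\max\{n,\;c^iD\}\le x^{i+1}\le x^{2^i},$$
so the sequence is $x$-controlled. Its length $h$ is therefore at most $L(d+2,x)$. ∎

### 3.3 Decision procedure

**Theorem 3.6 (Main theorem I).** *The zeroness problem for polynomial grammars is $\mathsf{ACK}$-complete. For each fixed dimension it is primitive recursive.*

*Proof.* Compute the number $H$ of Theorem 3.5, construct the stages $S_1,\dots,S_H$ explicitly, and evaluate $f$ on $S_H(X)$. Theorem 3.5 shows that this is correct.

Suppose that there are $R$ rules, each of arity at most $r$. If a stage has $N$ vectors in total, then the next has at most $R(N+1)^r$. From one stage to the next, the bit length of the entries grows by at most a factor that is elementary in the input size. So the running time is elementary in $H$ and the input size, and Theorem 2.4 gives both upper bounds.

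Hardness holds already for rules of arity at most one [3]; see also Remark 5.3. ∎

The bound $H$ depends on $f$ only through its degree. Solving the linear equations $f(v)=0$, for $v\in S_H(X)$, in the unknown coefficients of $f$ therefore yields more.

**Corollary 3.7.** *Given a grammar over $\mathbb Q$, a nonterminal $X$ and a number $D$, one can compute in Ackermannian time a basis of the space of all polynomials of degree at most $D$ that vanish on $S(X)$.*

The degree bound cannot be dropped: the whole vanishing ideal is not computable, even without branching [9].

## 4 Ackermannian upper bounds for tree-to-string transducers

Consider two transducers over $M$ with the same input alphabet. We run their look-ahead automata in parallel and take the disjoint union of their states. Let $\ell$ be the number of pairs of look-ahead states and $k$ the total number of transducer states. Let $c\geq 1$ bound the length of the right-hand sides.

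**Lemma 4.1.** *Suppose that there is an injective monoid homomorphism $\rho:M\to\mathrm{GL}_m(K)$. If the two transducers are not equivalent, then they differ on an input of height at most*
$$L\bigl(km^2+2,\ \max\{2,\,c,\,\ell\, 2^k\}\bigr).$$

*Proof.* The *type* of an input tree $t$ consists of its pair of look-ahead states and the set of states $q$ for which $[q](t)$ is defined. There are at most $\ell\,2^k$ types. The type of $\sigma(t_1,\dots,t_r)$ is determined by $\sigma$ and the types of $t_1,\dots,t_r$.

Let $\mathrm{val}(t)\in K^{km^2}$ list one matrix for each state $q$. This matrix is $\rho([q](t))$ if $[q](t)$ is defined, and the zero matrix otherwise.

We build a grammar whose nonterminals are the types. For each symbol $\sigma$ of rank $r$ and all types $X_1,\dots,X_r$, let $X$ be the resulting type, and add a rule $X\to p(X_1,\dots,X_r)$. The $q$-matrix of $p$ is specified as follows.

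- If $X$ declares $q$ undefined, it is zero.
- Otherwise it is the matrix product along the matching right-hand side for $q$. A letter $\gamma\in\Gamma$ contributes $\rho(\gamma)$, and a call $q'(x_j)$ contributes the $q'$-matrix of the $j$-th argument.

The grammar has degree at most $c$. By induction on $h$,
$$S_h(X)=\{\mathrm{val}(t)\mid t\text{ has type }X\text{ and height at most }h\}.$$

The map $\rho$ is injective and never takes the value zero. Hence the transducers differ on $t$ exactly when the matrices of their two initial states differ in $\mathrm{val}(t)$. This holds exactly when one of $m^2$ polynomials of degree one, the differences of corresponding entries, is non-zero at $\mathrm{val}(t)$. Now apply Theorem 3.5 to such a polynomial and the type of $t$. ∎

**Theorem 4.2.** *Equivalence of transducers is in $\mathsf{ACK}$ in each of the following cases:*

1. *over free monoids and over free groups, with the output alphabet part of the input;*
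2. *over any fixed finitely generated linear group.*

*In each case it is primitive recursive when the number of transducer states is fixed.*

*Proof.* Free monoids and free groups of finite rank embed in the free group of rank two, and hence in $\mathrm{SL}_2(\mathbb Z)$. So Lemma 4.1 applies in both cases, with $m$ fixed.

Compute the bound $H$ of that lemma and enumerate all inputs of height at most $H$. On each of them, check that the two outputs are both undefined, or are words over $\Gamma$ that denote the same element of $M$. The number of inputs and the lengths of the words are elementary in $H$ and the size of the transducers. Comparing the words is immediate in free monoids and free groups. In a finitely generated linear group the word problem is decidable in logarithmic space [10, 19]. The claims follow from Theorem 2.4. ∎

## 5 Optimality of the bound for outputs in linear groups

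### 5.1 Simulating reset machines by commutators

For elements $u,g$ of a group, write $\langle u,g\rangle=ugu^{-1}g^{-1}$ for their commutator.

**Definition 5.1 (Testing pair).** For elements $a,b$ of a group $G$, let $B(a,b)$ be the least set that contains $b$ and is closed under $g\mapsto\langle a^e,g\rangle$ for every integer $e\ge1$. We call $(a,b)$ a *testing pair* if $1\notin B(a,b)$.

A counter with value $e$ will be stored as $a^e$. Taking the commutator with it keeps an element of $B(a,b)$ non-trivial when $e>0$, and makes it trivial when $e=0$.

**Lemma 5.2.** *If a finitely generated group $G$ has a testing pair, then equivalence of transducers over $G$ is $\mathsf{ACK}$-hard. This holds for total transducers with trivial look-ahead and input symbols of rank at most one.*

*Proof.* Fix a testing pair $(a,b)$, and fix words over $\Gamma$ for $a^{\pm1}$ and $b^{\pm1}$. Let a reset machine and a target state $s_f$ be given.

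The input alphabet has a constant $\#$ and one unary symbol for each transition. The tree $\delta_N(\cdots\delta_1(\#)\cdots)$ represents the sequence $\delta_1,\dots,\delta_N$. The transducer has a state $C_i$ for each counter $i$, a state $A_s$ for each control state $s$, and a barred copy of each of these. We abbreviate a call $q(x_1)$ to $q$, and write $1$ for the empty word.

At $\#$, the state $A_{s_0}$ outputs $b$, and all other unbarred states output $1$. At a transition $(s,\mathit{op},s')$, the rules are
$$
C_i\to\begin{cases}a\,C_i&\text{if }\mathit{op}=\mathrm{inc}_i,\\ a^{-1}C_i&\text{if }\mathit{op}=\mathrm{dec}_i,\\ 1&\text{if }\mathit{op}=\mathrm{reset}_i,\\ C_i&\text{otherwise,}\end{cases}
\qquad
A_{s'}\to\begin{cases}C_i\,A_s\,\bar C_i\,\bar A_s&\text{if }\mathit{op}=\mathrm{dec}_i,\\ A_s&\text{if }\mathit{op}\text{ is not a decrement,}\end{cases}
$$
together with $A_{s''}\to1$ for every $s''\ne s'$.

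The rule for $\bar q$ is obtained from the rule for $q$ by reversing the right-hand side, inverting its letters, and exchanging barred with unbarred calls. By induction, $[\bar q](t)=[q](t)^{-1}$ for every $t$.

We claim the following for every input $t$.

- **(a)** If $t$ represents a run that ends in state $s$ with counter values $e_i$, then $[C_i](t)=a^{e_i}$ for all $i$, $[A_s](t)\in B(a,b)$, and $[A_{s''}](t)=1$ for all $s''\neq s$.
- **(b)** If $t$ does not represent a run, then $[A_s](t)=1$ for all $s$.

Both claims hold for $t=\#$. For the inductive step, let $t=\delta(t')$ with $\delta=(s,\mathit{op},s')$. There are three cases.

1. *The tree $t'$ is not a run ending in $s$.* Then $t$ is not a run, and $[A_s](t')=1$ by the induction hypothesis. Both possible right-hand sides for $A_{s'}$ evaluate to $1$, so (b) holds.
2. *The tree $t'$ is a run ending in $s$, but $\mathit{op}=\mathrm{dec}_i$ and counter $i$ is zero.* Then $t$ is not a run, and $[C_i](t')=1$. The commutator is trivial, so (b) holds.
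3. *Otherwise $t$ is a run.* The rules for the $C_i$ update the exponents correctly. The element $g=[A_s](t')$ lies in $B(a,b)$, and $[A_{s'}](t)$ is either $g$ or $\langle a^e,g\rangle$ with $e\ge1$. So (a) holds.

Take $A_{s_f}$ as the initial state. Since $1\notin B(a,b)$, this transducer is equivalent to the one with constant output $1$ exactly when no run ends in $s_f$. Theorem 2.5 completes the proof, as $\mathsf{ACK}$ is closed under complement. ∎

**Remark 5.3.** Store counter values as numbers, let $A_s$ be a number that is initially $1$ for $s=s_0$ and $0$ otherwise, and replace the commutator by the product $C_i\cdot A_s$. With $0$ as the trivial value, the same induction reduces reset machines to zeroness of polynomial automata. This recovers the lower bound of [3].

### 5.2 Groups that are not virtually nilpotent

We use two classical theorems. By the Tits alternative [20], a finitely generated linear group either contains a free group of rank two or is virtually solvable. By the Lie–Kolchin–Mal'cev theorem [21], a solvable linear group has a subgroup of finite index that is triangularisable over the algebraic closure of the field.

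**Lemma 5.4.** *Every finitely generated linear group $G$ that is not virtually nilpotent has a testing pair.*

*Proof.* Suppose first that $a,b\in G$ freely generate a free subgroup $F$. Let $Z$ be the cyclic subgroup generated by $a$. For $e\ge1$, the centraliser of $a^e$ in $F$ is $Z$. So if $g\in F\setminus Z$, then $\langle a^e,g\rangle\ne1$. This commutator lies in the derived subgroup of $F$, which meets $Z$ trivially, so it is again in $F\setminus Z$. Hence $B(a,b)\subseteq F\setminus Z$, and $(a,b)$ is a testing pair.

Otherwise $G$ is virtually solvable. After extending the field $K$ and changing basis, some subgroup $T$ of finite index in $G$ consists of upper triangular $m\times m$ matrices.

The group $T$ is finitely generated, so the diagonal entries of its elements generate a finitely generated subgroup of $K^\times$. That subgroup has a torsion-free subgroup $\Lambda$ of finite index. Replacing $T$ by a subgroup of finite index, we may assume that all diagonal entries lie in $\Lambda$.

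For $j\ge1$, let $U_j$ be the set of $g\in T$ that have ones on the diagonal and zeros on the first $j-1$ superdiagonals. Each $U_j$ is a normal subgroup of $T$, the derived subgroup of $T$ lies in $U_1$, and $U_m=\{1\}$.

On $U_j$, the map $g\mapsto g_{i,i+j}$ is a homomorphism into $(K,+)$. Conjugation by $u\in T$ multiplies this entry by $u_{i,i}/u_{i+j,i+j}$. Hence, for $u\in T$ and $g\in U_j$, we have $\langle u,g\rangle\in U_j$ and
$$\langle u,g\rangle_{i,i+j}=\Bigl(\frac{u_{i,i}}{u_{i+j,i+j}}-1\Bigr)\,g_{i,i+j}. \tag{2}$$

If (2) were always zero, then $\langle u,g\rangle\in U_{j+1}$ for all $j$, all $u\in T$ and all $g\in U_j$. Then $T$ would be nilpotent, contrary to our assumption on $G$. So there are indices $i,j$ and elements $a\in T$, $b\in U_j$ with
$$b_{i,i+j}\neq0\qquad\text{and}\qquad\lambda:=a_{i,i}/a_{i+j,i+j}\ne1 .$$
Since $\lambda\in\Lambda$, we have $\lambda^e\neq1$ for all $e\ge1$. By (2), the map $g\mapsto\langle a^e,g\rangle$ preserves $U_j$ and multiplies the $(i,i+j)$ entry by $\lambda^e-1$. That entry is therefore non-zero throughout $B(a,b)$, and $(a,b)$ is a testing pair. ∎

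### 5.3 Virtually nilpotent groups

In the remaining case, degrees do not grow along a chain of key ancestors. We use two standard facts [16]. A finitely generated virtually nilpotent group has a finitely generated torsion-free nilpotent normal subgroup of finite index. Every such subgroup embeds in a group of unitriangular integer matrices.

**Lemma 5.5.** *Let $G$ be a fixed finitely generated virtually nilpotent group. Then equivalence of transducers over $G$ is elementary.*

*Proof.* Take a normal subgroup $N$ as above, and induce its faithful unitriangular representation up to $G$. This gives a faithful representation $\rho$ of $G$ on $V=\mathbb Q^m$, for some $m$. Since $N$ is normal, the restriction of $\rho$ to $N$ is a direct sum of unitriangular representations.

Let $V_0=V$, and let $V_{i+1}$ be spanned by the vectors $\rho(u)v-v$ with $u\in N$ and $v\in V_i$. Then $V_m=0$. Each $V_i$ is $G$-invariant because $N$ is normal, and $N$ acts trivially on $V_i/V_{i+1}$.

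Choose a basis adapted to this flag, and give the matrix positions in block $(i,j)$ the *weight* $i-j$. All weights are less than $m$, and the following hold.

- Entries of $\rho(g)$ of negative weight are zero.
- Entries of $\rho(g)$ of weight zero depend only on the coset $gN$.
- In a product of matrices, an entry of weight $w$ is a sum of products of entries whose weights add up to $w$.

Now modify the grammar of Lemma 4.1. Let the type of $t$ also record the coset of $[q](t)$ for every state $q$ that is defined on $t$. Types can still be computed bottom-up, and their number is
$$n\le\ell\,(1+|G/N|)^k.$$
The entries of weight at most zero are now determined by the type. Substitute their values into the rules and drop these coordinates. There remain $d\le km^2$ coordinates, each of weight at least one.

In every rule, a coordinate of weight $w$ is given by a polynomial of weighted degree at most $w$. By the formula in Lemma 3.2, passing to a key ancestor therefore does not increase weighted degree. The polynomials that compare the two initial states have weighted degree less than $m$.

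Suppose that one of these polynomials is refuted at stage $h$. Then all the $f_i$ of Corollary 3.3 have weighted degree less than $m$, and hence ordinary degree less than $m$. By Lemma 3.4, the $h$ pairs $(Y_i,\mu_i)$ are distinct and satisfy $\deg\mu_i<m$. Thus
$$h\le n\,(d+1)^m .$$
So inequivalent transducers differ on an input of at most exponential height, and the enumeration in the proof of Theorem 4.2 takes elementary time. ∎

Theorem 4.2 and Lemmas 5.2, 5.4 and 5.5 together give the classification.

**Theorem 5.6 (Main theorem II).** *Let $G$ be a finitely generated linear group. Equivalence of deterministic top-down tree transducers over $G$ is elementary if $G$ is virtually nilpotent, and $\mathsf{ACK}$-complete otherwise.*

**Corollary 5.7.** *Equivalence of deterministic top-down tree-to-string transducers is in $\mathsf{ACK}$. With outputs in a free group of rank at least two, it is $\mathsf{ACK}$-complete.*
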